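# The mesh resolution threshold of a positivity-preserving scheme for the Cahn–Hilliard–Stokes system in the sharp interface limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convex splitting finite difference scheme of Guo, Wang, Wise and Zhang for the Cahn–Hilliard–Stokes system with Flory–Huggins potential is analyzed as the interface width $\varepsilon$, the mesh size $h$ and the time step $s$ tend to zero together. Suppose that $h\le c_*\varepsilon/|\ln\varepsilon|$ and $s=o(\varepsilon)$. Then, in two and three dimensions, numerical solutions with bounded initial interfacial energy converge along subsequences, globally in time, to varifold solutions of the Mullins–Sekerka–Stokes problem. No regularity or separation property of an exact solution is assumed. Both scales are shown to be optimal. In particular, the result is false if $c_*$ is replaced by any number larger than $2\pi^2/\lambda$, where $\lambda^2$ is the second derivative of the potential at its minima: every axis-parallel box is then a limit of steady states of the scheme. The convergence proof rests on a holomorphic approximation of the numerical solution. The optimality proof rests on a lower bound for the exponentially small force with which the grid pins a flat interface.

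## 1. Introduction

Let $\Omega=(0,1)^d$, $d=2,3$. We consider the Cahn–Hilliard–Stokes (CHS) system

$$\partial_t\phi+\nabla\cdot(\phi\mathbf u)=\Delta\mu,\qquad \mu=W'(\phi)-\varepsilon^2\Delta\phi,\tag{1.1}$$

$$-\Delta\mathbf u+\mathbf u+\nabla p=-\gamma\phi\nabla\mu,\qquad\nabla\cdot\mathbf u=0,\tag{1.2}$$

with no-flux, no-penetration and free-slip boundary conditions. Here $\gamma>0$, and

$$W(u)=(1+u)\ln(1+u)+(1-u)\ln(1-u)-\frac{\theta_0}{2}u^2+\text{const},\qquad\theta_0>2,$$

is the Flory–Huggins potential. It has two minima $\pm m$, $0<m<1$, and is normalized by $W(\pm m)=0$. We put

$$\lambda=\sqrt{W''(m)},\qquad \sigma=\int_{-m}^m\sqrt{2W(u)}\,du .$$

For small $\varepsilon$, the phase variable is close to $\pm m$ away from an interface $\Gamma$, which moves on the time scale $1/\varepsilon$. In this slow time, $w=\mu/\varepsilon$ and $\mathbf v=\mathbf u/\varepsilon$ formally solve the Mullins–Sekerka–Stokes problem

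$$\begin{gathered}\Delta w=0\ \text{ off }\Gamma,\qquad 2mw=\sigma H,\quad 2m(\mathcal V-\mathbf v\cdot\mathbf n)=[\partial_nw]\ \text{ on }\Gamma,\\ -\Delta\mathbf v+\mathbf v+\nabla p=-\gamma\sigma H\mathbf n\,\delta_\Gamma,\qquad\nabla\cdot\mathbf v=0 .\end{gathered}\tag{1.3}$$

The normal $\mathbf n$ points out of $\{\phi=m\}$, $H$ is the sum of the principal curvatures, and $\mathcal V$ is the normal velocity. For smooth potentials and without flow, this limit was justified by Alikakos, Bates and Chen [3] while $\Gamma$ is smooth, and by Chen [6] globally in time, in the sense of varifolds. Coupled systems are treated in [1, 2].

Guo, Wang, Wise and Zhang [11] proposed a finite difference scheme for (1.1)–(1.2) that is uniquely solvable, positivity-preserving and energy stable. They proved an $O(s+h^2)$ error estimate for fixed $\varepsilon$, assuming a smooth exact solution separated from $\pm1$. Its constant grows exponentially in $1/\varepsilon$. It therefore does not say how many grid points across the interface are needed for the computed interface to move correctly.

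For the Cahn–Hilliard equation with a smooth potential, Feng and Prohl [8] obtained error bounds polynomial in $1/\varepsilon$ and deduced the convergence of finite element interfaces; see also [7, 16]. These results require specially prepared data, a smooth limit flow, and $h$ bounded by a higher power of $\varepsilon$. In contrast, the lattice energy $\Gamma$-converges to the perimeter as soon as $h/\varepsilon\to0$ (Braides and Yip [4]), and computations are commonly run with a fixed ratio $h/\varepsilon$.

We determine the required resolution for the scheme of [11], up to a constant factor.

* If $h\le c_*\varepsilon/|\ln\varepsilon|$ and $s/\varepsilon\to0$, the numerical solutions converge along subsequences to varifold solutions of (1.3). This holds for all times, including topological changes (Theorem 4.1).
* The logarithm cannot be removed. For every $C>2\pi^2/\lambda$ there are meshes with $h\sim C\varepsilon/|\ln\varepsilon|$ on which a square, or a cube, with asymptotically correct energy does not move (Theorem 5.1). Pinning also occurs at fixed small ratios $h/\varepsilon$.
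* If $s/\varepsilon\to\infty$, every interface is frozen (Proposition 5.2).

The truncation error of the chemical potential inside the interface has size $(h/\varepsilon)^2$, whereas the curvature term has size $\varepsilon$. In the range of Theorem 4.1 the error may thus be far larger than the quantity being computed, and a consistency argument cannot work. We use instead that the difference Laplacian, applied to functions of a continuous variable, commutes with all translations. It therefore has an exact stress identity. To transfer this identity to the grid, we approximate the numerical solution by a function that is holomorphic in a strip of width comparable to $\varepsilon$. For this function, grid sums and integrals agree up to a factor $e^{-c\varepsilon/h}$. The construction slaves high frequencies to low ones, as in the theory of approximate inertial manifolds [15]. It requires only an $H^1$ bound on the chemical potential. The final passage to the limit follows the strategy of Chen [6].

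The pinning of diffuse interfaces by a lattice goes back to Cahn [5]. In one dimension, exponentially small upper bounds were proved by Fiedler and Scheurle [9], and formal asymptotics were derived by King and Chapman [12]. See also the recent study [18] of metastable layers. We need a rigorous lower bound for the Flory–Huggins potential. Following Lazutkin's idea for separatrix splitting (see [10]), we obtain it from a periodic holomorphic function, evaluated near the complex singularities of the interface profile.

Section 2 describes the spatial discretization, and Section 3 the scheme and its energy estimates. Convergence is proved in Section 4 and optimality in Section 5. Section 6 contains concluding remarks.

## 2. The spatial discretization

### 2.1. Basic definitions

Let $h=1/N$ and $\kappa=h/\varepsilon$, with $\varepsilon\le1$. As in [11], scalars are located at cell centers and velocity components at face centers. The operators $\nabla_h$, $\nabla_h\cdot$ and $\Delta_h$ are the usual marker and cell differences, and $A_h$ averages from cells to faces.

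The discrete boundary conditions say that scalars and tangential velocities are even, and normal velocities odd, across each face of $\Omega$. We therefore extend all functions by reflection to $\mathbb T=\mathbb R^d/2\mathbb Z^d$. All sums and integrals are over $\mathbb T$.

We write $\langle f,g\rangle=h^d\sum fg$, and $\|\cdot\|_p$ for the discrete norms. Continuous norms are written $\|\cdot\|_{L^p}$, and $\bar f$ is the mean of $f$. Grid functions are identified with piecewise constant functions. The differences $D_if=(f(\cdot+he_i)-f)/h$ and $\Delta_h f$ also make sense for functions of a continuous variable. The symbol of $-\Delta_h$ is

$$\omega(k)=\frac4{h^2}\sum_i\sin^2\frac{k_ih}2,\qquad \frac4{\pi^2}|k|^2\le\omega(k)\le|k|^2\quad\text{for }|k|_\infty\le\frac\pi h .$$

The real trigonometric interpolant $\mathcal If$ has frequencies $|k|_\infty\le\pi/h$ and mean $\bar f$. It satisfies

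$$\|\mathcal If\|_{L^2}\le\|f\|_2,\qquad \|\nabla\mathcal If\|_{L^2}+h^{-1}\|\mathcal If-f\|_{L^2}\le C\|\nabla_hf\|_2 .$$

If a discrete Fourier multiplier $M$ has symbol bounded by $C(1+\varepsilon^2\omega)^{-1}$, then

$$\|Mf\|_\infty\le C\varepsilon^{-3/2}\|f\|_2,\qquad \|Mf\|_\infty\le C\varepsilon^{-1/2}\big(\|f\|_2+\|\nabla_hf\|_2\big).\tag{2.1}$$

This follows from the Cauchy–Schwarz inequality. Indeed, for $d\le3$, the sums of $(1+\varepsilon^2|k|^2)^{-2}$ and of $(1+|k|^2)^{-1}(1+\varepsilon^2|k|^2)^{-2}$ over $\pi\mathbb Z^d$ are $O(\varepsilon^{-3})$ and $O(\varepsilon^{-1})$.

### 2.2. Quadrature and frequency splitting

Let $\mathcal S_a=\{z\in\mathbb C^d:|\operatorname{Im}z|<a\}$.

**Lemma 2.1.** *Let $F$ be periodic and holomorphic in $\mathcal S_{\beta\varepsilon}$, with $|F|\le1$. For every grid function $f$,*

$$\Big|\langle f,F\rangle-\int\mathcal If\,F\,dx\Big|\le C_\beta\,\varepsilon^{-d}e^{-\beta/\kappa}\|f\|_2 .$$

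*Proof.* The Fourier coefficients of $F$ are bounded by $e^{-\beta\varepsilon|k|}$. The modes with $|k|_\infty<\pi/h$ contribute equally to the two terms. The moduli of the remaining coefficients sum to at most $e^{-\pi\beta/(2\kappa)}\sum_ke^{-\beta\varepsilon|k|/2}$. ∎

Fix an even real function $\chi\in C_c^\infty(\mathbb R^d)$ that equals $1$ for $|k|\le1$ and $0$ for $|k|\ge2$. For $\Lambda\ge1$ put $\ell=\varepsilon/\Lambda$, and assume $h\le\ell$. Let $P$ and $\mathcal K$ be the discrete multipliers with symbols

$$\chi(\ell k)\qquad\text{and}\qquad\frac{1-\chi(\ell k)}{\varepsilon^2\omega(k)} .$$

Thus $-\varepsilon^2\Delta_h\mathcal K=1-P$.

**Lemma 2.2.** *The following statements hold with a constant $C_0$ independent of $\varepsilon$, $h$ and $\Lambda$.*

*(i) $\mathcal Kf=\sum_{y\in h\mathbb Z^d}\mathcal K_y\,f(\cdot-y)$, with real coefficients satisfying $\sum|\mathcal K_y|\le C_0\Lambda^{-2}$.*

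*(ii) If $|f|\le1$, then $U=\mathcal IPf$ satisfies $|\nabla U|\le C_0/\ell$ in $\mathcal S_\ell$. Moreover, $\|\nabla U(\cdot+iy)\|_{L^2}\le C_0\|\nabla_hf\|_2$ for $|y|<\ell$.*

*Proof.* The symbol of $\mathcal K$ extends to a smooth periodic function. For $|k|_\infty\le\pi/h$, its derivatives of order $j\le2$ are bounded by $C\Lambda^{-2}\ell^j(1+\ell|k|)^{-2}$. Since $d\le3$, Parseval's identity gives

$$\sum_y(1+|y|/\ell)^4|\mathcal K_y|^2\le C\Lambda^{-4}(h/\ell)^d .$$

Also $\sum_y(1+|y|/\ell)^{-4}\le C(\ell/h)^d$, and (i) follows from the Cauchy–Schwarz inequality.

By Poisson summation, $U(z)=(h/\ell)^d\sum_xf(x)\check\chi((z-x)/\ell)$, where $x$ runs over the infinite grid. The function $\check\chi$ is entire, and its gradient decays rapidly in $\mathcal S_1$. This gives the first bound in (ii). The second holds because $U$ has frequencies $|k|\le2/\ell$. ∎

We use the formula in (i) to apply $\mathcal K$ to bounded functions on any strip $\mathcal S_a$.

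## 3. The fully discrete numerical scheme

The scheme of [11] reads

$$\begin{aligned}&\phi^{n+1}-\phi^n=s\Delta_h\mu^{n+1}-s\nabla_h\cdot(A_h\phi^n\mathbf u^{n+1}),\\&\mu^{n+1}=\ln(1+\phi^{n+1})-\ln(1-\phi^{n+1})-\theta_0\phi^n-\varepsilon^2\Delta_h\phi^{n+1},\\&(-\Delta_h+I)\mathbf u^{n+1}+\nabla_hp^{n+1}=-\gamma A_h\phi^n\nabla_h\mu^{n+1},\qquad\nabla_h\cdot\mathbf u^{n+1}=0 .\end{aligned}\tag{3.1}$$

By [11, Theorem 3.1], if $|\phi^0|\le1$ and $|\overline{\phi^0}|<1$, it is uniquely solvable for all $s,h>0$. The solution conserves the mean and satisfies $|\phi^n|<1$ for $n\ge1$.

### 3.1. Energy stability in the slow variables

From now on $t$ denotes the slow time. Put

$$\tau=\varepsilon s,\qquad w^n=\frac{\mu^n}\varepsilon,\qquad\mathbf v^n=\frac{\mathbf u^n}\varepsilon,\qquad r^{n+1}=-\frac{\theta_0}{\varepsilon}(\phi^{n+1}-\phi^n).$$

The first and third lines of (3.1) keep their form with $(\tau,w,\mathbf v)$ in place of $(s,\mu,\mathbf u)$. At each time level $n\ge1$, the second line becomes

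$$-\varepsilon^2\Delta_h\phi+W'(\phi)=\varepsilon(w+r).\tag{3.2}$$

Define

$$E_h(\phi)=\frac\varepsilon2\|\nabla_h\phi\|_2^2+\frac1\varepsilon\langle W(\phi),1\rangle,\qquad\mathcal D^n=\|\nabla_hw^n\|_2^2+\frac1\gamma\big(\|\mathbf v^n\|_2^2+\|\nabla_h\mathbf v^n\|_2^2\big).$$

The next lemma is the energy estimate of [11], with the dissipation produced by the explicit term retained.

**Lemma 3.1.** *For all $n\ge0$,*

$$E_h(\phi^{n+1})+\tau\mathcal D^{n+1}+\frac{\theta_0}{2\varepsilon}\|\phi^{n+1}-\phi^n\|_2^2\le E_h(\phi^n).\tag{3.3}$$

*Proof.* Testing the first line of (3.1) with $w^{n+1}$ and the third with $\mathbf v^{n+1}$ gives $\langle w^{n+1},\phi^{n+1}-\phi^n\rangle=-\tau\mathcal D^{n+1}$. Now insert the second line. Use convexity for the logarithmic and gradient terms, and the identity $-a(b-a)=\frac12(a^2-b^2)+\frac12(b-a)^2$ for the explicit term. ∎

### 3.2. Compactness

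On $[-1,1]$ we have $W(u)\ge c\operatorname{dist}(u,\{\pm m\})^2$. Let $G(u)=\int_0^u\sqrt{2W}\,\mathbf 1_{(-m,m)}$. Since $G'$ is Lipschitz and $G(\pm m)=\pm\sigma/2$,

$$|G(b)-G(a)|\le\sqrt{2W(a)}\,|b-a|+C|b-a|^2,\qquad\Big|u-\frac{2m}\sigma G(u)\Big|\le C\sqrt{W(u)} .\tag{3.4}$$

For $\phi\in BV(\mathbb T;\{\pm m\})$, let $\mathcal P(\phi)=\frac\sigma{2m}|\nabla\phi|(\mathbb T)$. This is $\sigma$ times the area of the interface. We recall a standard fact (compare [4]).

**Lemma 3.2.** *Let $\varepsilon\to0$, $\kappa\to0$ and $E_h(\phi_\varepsilon)\le C$. Then a subsequence converges in $L^2$ to some $\phi\in BV(\mathbb T;\{\pm m\})$, and $\mathcal P(\phi)\le\liminf E_h(\phi_\varepsilon)$ along it.*

*Proof.* Let $D=(D_1,\dots,D_d)$. By (3.4) and Young's inequality, $\|DG(\phi_\varepsilon)\|_1\le(1+C\kappa)E_h(\phi_\varepsilon)$. Also $\|\phi_\varepsilon-\frac{2m}\sigma G(\phi_\varepsilon)\|_2\le C\sqrt\varepsilon$. The claim follows from compactness in $BV$ and lower semicontinuity. ∎

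## 4. Convergence analysis

We use Chen's notion of weak solution [6], with the fluid equations added as in [1].

**Definition 4.1.** A *varifold solution* of (1.3) with initial energy $\mathcal E_0$ consists of functions

$$\phi\in C([0,\infty);L^2)\cap L^\infty(0,\infty;BV(\mathbb T;\{\pm m\})),\qquad w,\mathbf v\in L^2_{\rm loc}([0,\infty);H^1),$$

measures $e_t\ge\frac\sigma{2m}|\nabla\phi(t)|$, and symmetric matrix fields $\Pi_t\ge0$ with $\operatorname{tr}\Pi_t\le1$, which satisfy three conditions.

1. In the sense of distributions, for some pressure $p$,
$$\partial_t\phi+\nabla\cdot(\phi\mathbf v)=\Delta w,\qquad-\Delta\mathbf v+\mathbf v+\nabla p=-\gamma\phi\nabla w,\qquad\nabla\cdot\mathbf v=0 .$$

2. For almost every $t$ and all $X\in C^1(\mathbb T;\mathbb R^d)$, the Gibbs–Thomson law holds in the form
$$\int(I-\Pi_t):\nabla X\,de_t=\int\phi\,\nabla\cdot(wX)\,dx .\tag{4.1}$$

3. For almost all $t_1<t_2$,
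$$e_{t_2}(\mathbb T)+\int_{t_1}^{t_2}\Big(\|\nabla w\|_{L^2}^2+\frac1\gamma\|\mathbf v\|_{H^1}^2\Big)dt\le e_{t_1}(\mathbb T).\tag{4.2}$$
The same holds for $t_1=0$ with $\mathcal E_0$ on the right.

The left side of (4.1) is the first variation of the varifold constructed in [6]. When $e_t$ carries no excess energy, (4.1) is the usual weak form [13] of the law $2mw=\sigma H$.

**Lemma 4.1.** *Suppose that (4.1) holds at a time when $w(t)\in H^1$ and $e_t=\frac\sigma{2m}|\nabla\phi(t)|$. Then $\Pi_t=\mathbf n\otimes\mathbf n$ almost everywhere on the reduced boundary $\Gamma$ of $\{\phi=m\}$. Consequently*

$$\sigma\int_\Gamma\operatorname{div}_\Gamma X\,d\mathcal H^{d-1}=\int\phi\,\nabla\cdot(wX)\,dx .\tag{4.3}$$

*Proof.* Let $x\in\Gamma$ be a Lebesgue point of $\Pi_t$. Take $X=X_0((\cdot-x)/a)$ with $X_0\in C_c^\infty$, and let $a\to0$. Since $w\in H^1\subset L^6$, the right side of (4.1) is $O(a^{5d/6-1}+a^{d/2})=o(a^{d-2})$. Hence $(I-\Pi_t(x)):\int_{\mathbf n^\perp}\nabla X_0=0$ for all $X_0$. This means $\Pi_t(x)\mathbf n=\mathbf n$. As $\Pi_t\ge0$ and $\operatorname{tr}\Pi_t\le1$, we get $\Pi_t(x)=\mathbf n\otimes\mathbf n$. ∎

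Let $\phi_\varepsilon(t)=\phi^{n+1}$ for $t\in(n\tau,(n+1)\tau]$, with $\phi_\varepsilon(0)=\phi^0$. Define $w_\varepsilon$, $\mathbf v_\varepsilon$ and $r_\varepsilon$ for $t>0$ in the same way.

**Theorem 4.1.** *There is a constant $c_*=c_*(\theta_0,d)>0$ with the following property. Let $\varepsilon\to0$ along a sequence with*

$$h\le c_*\frac{\varepsilon}{|\ln\varepsilon|},\qquad\frac s\varepsilon\to0 .\tag{4.4}$$

*Let the initial data satisfy $|\phi^0|\le1$, $\limsup|\overline{\phi^0}|<m$ and $E_h(\phi^0)\to\mathcal E_0<\infty$. Then there are a subsequence and a varifold solution with initial energy $\mathcal E_0$ such that, for every $T<\infty$,*

$$\sup_{0\le t\le T}\|\phi_\varepsilon(t)-\phi(t)\|_{L^2}\to0 .$$

*Moreover, $\nabla_hw_\varepsilon\rightharpoonup\nabla w$ and $\mathbf v_\varepsilon\rightharpoonup\mathbf v$ in $L^2(\mathbb T\times(0,\infty))$, and $E_h(\phi_\varepsilon(t))\to e_t(\mathbb T)$ for almost every $t$.*

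The main part of the proof concerns a single time level. We write $e(\Psi)=\frac\varepsilon2|\nabla\Psi|^2+\frac1\varepsilon W(\Psi)$.

**Proposition 4.1.** *Let $\varepsilon\to0$ with $\kappa|\ln\varepsilon|\le c_*$. Let $(\phi,w,r)$ be a sequence of solutions of (3.2) such that*

$$E_h(\phi)\le C,\qquad\limsup|\bar\phi|<m,\qquad\varepsilon\|\nabla_hw\|_2^2+\varepsilon^{-1}\|r\|_2^2\to0 .\tag{4.5}$$

*For small $\varepsilon$ there are real analytic functions $\Psi:\mathbb T\to(-1,1)$, determined by $\phi$, with the following properties.*

*(a) $\|\Psi-\phi\|_{L^\infty}\to0$ and $\int e(\Psi)\,dx-E_h(\phi)\to0$.*

*(b) For every trigonometric polynomial vector field $X$,*

$$\int\big(e(\Psi)I-\varepsilon\nabla\Psi\otimes\nabla\Psi\big):\nabla X\,dx-\int\Psi\,\nabla\cdot(X\,\mathcal Iw)\,dx\to0 .$$

*(c) $|\bar w|=O(1+\|\nabla_hw\|_2)$.*

*(d) $\int\big(\varepsilon|\nabla\Psi|^2-e(\Psi)\big)_+dx\to0$.*

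The proposition is proved in Sections 4.1–4.4. Throughout these sections, $g=\varepsilon(w+r)$.

### 4.1. The separation property

Let $\chi_1\in C_c^\infty(-1,1)$ take values in $[0,1]$ and equal $1$ near $\pm m$. Then $|W'\chi_1|\le C\sqrt W$ and $\langle\chi_1(\phi),1\rangle\to|\mathbb T|$. Test (3.2) with $\chi_1(\phi)$. By (4.5) and the discrete Poincaré inequality,

$$\varepsilon|\bar w|\le C\big(\varepsilon^2\|\nabla_h\phi\|_2^2+\|\sqrt{W(\phi)}\|_2+\varepsilon\|\nabla_hw\|_2+\varepsilon\|r\|_2\big)\le C\sqrt\varepsilon .\tag{4.6}$$

Write $g=\varepsilon\bar w+\varepsilon(w-\bar w)+\varepsilon r$. Apply the second bound in (2.1) to the middle term and the first bound to the last term. For every multiplier $M$ as in (2.1), this gives

$$\|Mg\|_\infty\le C\big(\varepsilon|\bar w|+\varepsilon^{1/2}\|\nabla_hw\|_2+\varepsilon^{-1/2}\|r\|_2\big)\to0 .\tag{4.7}$$

The same bound holds when each of the three terms is replaced by its absolute value.

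Since $W'(u)\ge\lambda^2(u-m)$ for $u\ge m$, equation (3.2) implies $(\lambda^2-\varepsilon^2\Delta_h)(\phi-m)_+\le|g|$ at every grid point. The inverse of $\lambda^2-\varepsilon^2\Delta_h$ preserves order and is a multiplier as in (2.1). Arguing in the same way for $-\phi$, we obtain

$$\|\phi\|_\infty\le m+o(1).\tag{4.8}$$

### 4.2. The holomorphic approximation

Let $\delta_0=(1-m)/4$, and let $\mathcal O$ be the closed $3\delta_0$-neighborhood of $[-m,m]$ in $\mathbb C$. It is convex, and $W$ is holomorphic near it. Fix $\Lambda$, then $\beta>0$, and then $c_*$, so that

$$C_0\Lambda^{-2}\max_{\mathcal O}(|W'|+|W''|)\le\frac{\delta_0}2,\qquad2\beta\Lambda\le\min\Big(1,\frac{\delta_0}{C_0}\Big),\qquad c_*=\frac\beta8 .\tag{4.9}$$

These constants depend only on $\theta_0$ and $d$. Applying $\mathcal K$ to (3.2) gives

$$\phi=P\phi+\mathcal Kg-\mathcal KW'(\phi).\tag{4.10}$$

By (4.7)–(4.9), $\|P\phi-\phi\|_\infty\le\delta_0/2+o(1)$. Lemma 2.2(ii) then shows that, for small $\varepsilon$, the function $U=\mathcal IP\phi$ maps $\mathcal S_{2\beta\varepsilon}$ into the $2\delta_0$-neighborhood of $[-m,m]$.

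Consider the periodic holomorphic functions on $\mathcal S_{2\beta\varepsilon}$ that are real on $\mathbb R^d$ and satisfy $\sup|\Psi-U|\le\delta_0$. By Lemma 2.2(i) and (4.9), the map $\Psi\mapsto U-\mathcal KW'(\Psi)$ is a contraction of this set, with constant at most $1/2$. We define $\Psi$ to be its fixed point:

$$\Psi=U-\mathcal KW'(\Psi).\tag{4.11}$$

Differentiating (4.11) gives $\nabla\Psi=\nabla U-\mathcal K(W''(\Psi)\nabla\Psi)$. Hence, for $|y|<2\beta\varepsilon$,

$$\|\nabla\Psi(\cdot+iy)\|_{L^2}\le2\|\nabla U(\cdot+iy)\|_{L^2}\le C\varepsilon^{-1/2}.$$

By Cauchy's formula, for $j\ge1$,

$$\sup_{\mathcal S_{\beta\varepsilon}}|\nabla^j\Psi|\le C_j\varepsilon^{-j},\qquad\|\nabla^j\Psi\|_{L^2}\le C_j\varepsilon^{1/2-j}.\tag{4.12}$$

In particular, for $|y|\le h$,

$$\|D_i\Psi-\partial_i\Psi\|_{L^2}+\|\nabla\Psi(\cdot+y)-\nabla\Psi\|_{L^2}\le C\kappa\,\varepsilon^{-1/2}.\tag{4.13}$$

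Next we compare $\Psi$ with $\phi$ on the grid. By (4.10) and (4.11),

$$\phi-\Psi=\mathcal Kg-\mathcal K\big(W'(\phi)-W'(\Psi)\big).$$

Thus $\|\phi-\Psi\|_p\le2\|\mathcal Kg\|_p$ for $p=2,\infty$. The symbols of $1-P$, $\mathcal K$ and $\varepsilon D_i\mathcal K$ are bounded by $C\min(1,\varepsilon\sqrt\omega)$. Each of these operators therefore sends $g$ to a function of $\ell^2$ norm at most $C(\varepsilon^2\|\nabla_hw\|_2+\varepsilon\|r\|_2)=o(\varepsilon^{3/2})$. Together with (4.7), this yields

$$\|\phi-\Psi\|_\infty\to0,\qquad\|\phi-\Psi\|_2+\varepsilon\|\nabla_h(\phi-\Psi)\|_2=o(\varepsilon^{3/2}).\tag{4.14}$$

The function $R_h=-\varepsilon^2\Delta_h\Psi+W'(\Psi)$ is bounded and holomorphic in $\mathcal S_{\beta\varepsilon}$. By (4.11) and (3.2), on the grid it equals $Pg+P(W'(\Psi)-W'(\phi))$. Consequently

$$\|R_h\|_\infty\to0,\qquad\|R_h-\varepsilon w\|_2=o(\varepsilon^{3/2}).\tag{4.15}$$

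### 4.3. The discrete stress identity

This is the only place where the logarithm in (4.4) is used. Since $e^{-\beta/\kappa}\le\varepsilon^8$, Lemma 2.1 gives

$$\langle f,F\rangle=\int\mathcal If\,F\,dx+O(\varepsilon^2)\tag{4.16}$$

whenever $\|f\|_2=O(\varepsilon^{-1})$ and $F$ is periodic, holomorphic and $O(\varepsilon^{-2})$ in $\mathcal S_{\beta\varepsilon}$. We shall take $f=1$ or $f=w$. The latter is allowed by (4.5) and (4.6).

*Proof of (a).* The first claim follows from (4.14) and (4.12). By (4.13), (4.16) and (4.14), in this order,

$$\int e(\Psi)\,dx=\int\Big(\frac\varepsilon2\sum_i|D_i\Psi|^2+\frac{W(\Psi)}\varepsilon\Big)dx+o(1)=E_h(\Psi)+o(1)=E_h(\phi)+o(1).$$

*Proof of (b).* By (4.16) and (4.12), the grid values of $\nabla\Psi$ satisfy $\|\nabla\Psi\|_2\le C\varepsilon^{-1/2}$. Hence (4.15) gives $\langle\varepsilon^{-1}R_h-w,X\cdot\nabla\Psi\rangle\to0$. Converting both terms by (4.16), and integrating the second by parts, we obtain

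$$\frac1\varepsilon\int R_h\,X\cdot\nabla\Psi\,dx=-\int\Psi\,\nabla\cdot(X\,\mathcal Iw)\,dx+o(1).$$

The chain rule now applies to the left side. We have

$$D_i(X\cdot\nabla\Psi)=X\cdot\nabla D_i\Psi+D_iX\cdot\nabla\Psi(\cdot+he_i),$$

so the left side is exactly

$$-\int\Big(\frac\varepsilon2\sum_i|D_i\Psi|^2+\frac{W(\Psi)}\varepsilon\Big)\nabla\cdot X\,dx+\varepsilon\sum_i\int D_i\Psi\;D_iX\cdot\nabla\Psi(\cdot+he_i)\,dx .$$

By (4.13), this equals $-\int(e(\Psi)I-\varepsilon\nabla\Psi\otimes\nabla\Psi):\nabla X\,dx+O(\kappa)$.

*Proof of (c).* Suppose that $|\bar w|/(1+\|\nabla_hw\|_2)\to\infty$ along a subsequence. By Lemma 3.2 and (a), we may assume that $\Psi\to\phi_*$ in $L^2$, where $|\phi_*|=m$ and $|\overline{\phi_*}|<m$. As $\phi_*$ is not constant, some trigonometric polynomial field $X$ has $\int\phi_*\nabla\cdot X\,dx\ne0$. For this field, (b) gives

$$|\bar w|\,\Big|\int\Psi\,\nabla\cdot X\,dx\Big|\le C(1+\|\nabla_hw\|_2),$$

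which is a contradiction.

### 4.4. The discrepancy estimate

It remains to prove (d). Let $R=-\varepsilon^2\Delta\Psi+W'(\Psi)$. By (4.12), the difference $R-R_h$ is $O(\kappa)$ in $L^\infty$ and $O(\kappa\sqrt\varepsilon)$ in $L^2$. Also $|\nabla R_h|\le C/\varepsilon$. By (c) and (4.5), $\|\varepsilon w\|_2=o(\sqrt\varepsilon)$. Hence (4.15), together with (4.16) for $F=R_h^2$, gives

$$\|R\|_{L^\infty}\to0,\qquad\|R\|_{L^2}=o(\sqrt\varepsilon).\tag{4.17}$$

Take any points $x_\varepsilon$. By (4.12) and (4.17), a subsequence of $\Psi(x_\varepsilon+\varepsilon\,\cdot)$ converges in $C^2_{\rm loc}(\mathbb R^d)$ to an entire solution of $\Delta u=W'(u)$. Its values lie in a compact subset of $(-1,1)$. Modica's inequality [14] states that a bounded entire solution for a smooth nonnegative potential satisfies $\frac12|\nabla u|^2\le W(u)$. It follows that

$$\sup_{\mathbb T}\big(\varepsilon|\nabla\Psi|^2-e(\Psi)\big)_+=o(1/\varepsilon).$$

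Fix $\alpha\in(0,m/2)$. The set $\{|\Psi|<m-\alpha\}$ has measure at most $C_\alpha\varepsilon$. It therefore contributes $o(1)$ to the integral in (d).

For its complement, let $\Theta(u)=u\mp m$ if $\pm u\ge m-\alpha$, and $\Theta(u)=-\alpha u/(m-\alpha)$ otherwise. Then $W'\Theta\ge0$ and $|\Theta|\le C\sqrt W$. Multiplying $R$ by $\Theta(\Psi)/\varepsilon$ and integrating gives

$$\varepsilon\int_{\{|\Psi|\ge m-\alpha\}}|\nabla\Psi|^2dx\le C\alpha+C\varepsilon^{-1/2}\|R\|_{L^2}=C\alpha+o(1).$$

Letting $\alpha\to0$ proves (d) and completes the proof of Proposition 4.1. ∎

### 4.5. Proof of Theorem 4.1

*Compactness.* By (3.3), $E_h(\phi^n)\le C$ and $\sum\tau\mathcal D^n\le C$. For smooth $f$, the first line of (3.1) gives

$$|\langle\phi^n-\phi^k,f\rangle|\le C\|\nabla f\|_{L^\infty}\,(\tau|n-k|)^{1/2}.$$

Along a subsequence, $\phi_\varepsilon(t)$ therefore converges weakly to some $\phi(t)$, locally uniformly in $t$. Apply Lemma 3.2 to $\phi_\varepsilon(t_\varepsilon)$ for arbitrary $t_\varepsilon\to t$. This shows that the convergence is locally uniform in $L^2$, and that $\phi$ has the stated regularity.

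The families $\mathcal I(w_\varepsilon-\bar w_\varepsilon)$ and $\mathcal I\mathbf v_\varepsilon$ are bounded in $L^2(0,\infty;H^1)$, and we may assume that they converge weakly. In each nonlinear term of the first and third lines of (3.1), the factor $A_h\phi^n$ is bounded and converges strongly, while the other factor converges weakly. Test the first line with smooth functions. Test the third with constant fields and discrete curls of smooth potentials. In the limit we obtain condition 1 of Definition 4.1.

*Good times.* By (3.3), and since $\tau/\varepsilon^2=s/\varepsilon$,

$$\int_0^\infty\big(\varepsilon\|\nabla_hw_\varepsilon\|_2^2+\varepsilon^{-1}\|r_\varepsilon\|_2^2\big)dt\le C\vartheta^2,\qquad\vartheta:=\Big(\varepsilon+\frac s\varepsilon\Big)^{1/2}\to0 .$$

Let $\mathcal G$ be the set of times at which the integrand is at most $\vartheta$. Its complement has measure at most $C\vartheta$. Proposition 4.1 applies along every choice of times $t_\varepsilon\in\mathcal G$, so its conclusions hold uniformly on $\mathcal G$. Denote the resulting functions by $\Psi_\varepsilon(t)$.

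By (c), the family $\mathcal I(w_\varepsilon-\bar w_\varepsilon)+\mathbf 1_{\mathcal G}\bar w_\varepsilon$ is bounded in $L^2_{\rm loc}([0,\infty);H^1)$. Let $w$ be a weak limit. By (a), $\mathbf 1_{\mathcal G}\Psi_\varepsilon\to\phi$ in $L^2_{\rm loc}([0,\infty);L^2)$.

*The Gibbs–Thomson law.* Let $e_t\,dt$ and $S_t\,dt$ be weak-$*$ limits of $\mathbf 1_{\mathcal G}\,e(\Psi_\varepsilon)$ and $\mathbf 1_{\mathcal G}\,\varepsilon\nabla\Psi_\varepsilon\otimes\nabla\Psi_\varepsilon$. Then $S_t\ge0$, and (d) gives $\operatorname{tr}S_t\le e_t$. Hence $S_t=\Pi_te_t$ with $\Pi_t$ as required. The inequality $|\nabla G(\Psi_\varepsilon)|\le e(\Psi_\varepsilon)$ gives $e_t\ge\frac\sigma{2m}|\nabla\phi(t)|$.

Multiply (b) by a compactly supported continuous function of time, integrate over $\mathcal G$, and pass to the limit. This proves (4.1) for almost every $t$ and all trigonometric polynomials $X$. It extends to $C^1$ fields by density.

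*The energy inequality.* The functions $E_h(\phi_\varepsilon(t))$ are nonincreasing. By Helly's theorem, a subsequence converges pointwise. By (a), the limit is $e_t(\mathbb T)$ for almost every $t$. Summing (3.3) and using weak lower semicontinuity gives (4.2). ∎

**Remark 4.1.** The reflection symmetry was not used, so the theorem also holds with periodic boundary conditions. The same proof, with the velocity omitted, applies to the Cahn–Hilliard equation. By (4.8), the numerical solution satisfies $|\phi_\varepsilon|\le m+o(1)$ outside a set of times of vanishing measure, also in three dimensions.

## 5. Optimality of the refinement requirements

Let $q$ be the interface profile, defined by $q'=\sqrt{2W(q)}$ and $q(0)=0$. Put $Y=\pi/\lambda$ and $p_*=\sqrt{2W(1)}$. The following lemma is proved in Appendix A.

**Lemma 5.1.** *There is $x_0=x_0(\theta_0)>0$ with the following properties. The profile extends holomorphically to $|\operatorname{Im}z|<Y$, where $q''=W'(q)$. Both $q$ and $q'$ are continuous on the closed strip. Let $z_\pm=\pm x_0+iY$, and let $\delta(z)$ be the minimum of $1$ and the distance from $z$ to $\{z_\pm,\overline{z_\pm}\}$. In the strip,*

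$$|q'|\asymp e^{-\lambda|\operatorname{Re}z|},\qquad|1-q^2|\asymp\delta,\qquad|q^{(n)}|\le C\delta^{2-n}e^{-\lambda|\operatorname{Re}z|}\quad(n=4,5).\tag{5.1}$$

*Near $z_\pm$,*

$$q'=-p_*+O\Big(\delta\ln\frac2\delta\Big),\qquad q^{(4)}=\pm\frac1{(z-z_\pm)^2}+O\Big(\frac1\delta\ln\frac2\delta\Big).\tag{5.2}$$

Let $Q$ be an axis-parallel box with $\overline Q\subset\Omega$. Let $\phi_Q$ equal $m$ in $Q$ and $-m$ in $\Omega\setminus Q$, extended evenly to $\mathbb T$.

**Theorem 5.1.** *For each $\eta>0$ there is $\kappa_0>0$ with the following property. Let $\varepsilon\to0$ along a sequence with*

$$\kappa\le\kappa_0,\qquad\Big|\sin\frac{2\pi x_0}\kappa\Big|\ge\eta,\qquad\liminf\,\kappa|\ln\varepsilon|>\frac{2\pi^2}\lambda .\tag{5.3}$$

*Then, for small $\varepsilon$, there are grid functions $\phi_\varepsilon$ of bounded energy that converge to $\phi_Q$ in $L^2$. Each is a steady state of (3.1) for every $s>0$, and a local minimizer of $E_h$ at fixed mass.*

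*If also $\kappa\to0$, then $E_h(\phi_\varepsilon)\to\mathcal P(\phi_Q)$. However, no varifold solution with initial energy $\mathcal P(\phi_Q)$ satisfies $\phi(t)=\phi_Q$ on an interval $[0,T]$ with $T>0$.*

Since $1/\kappa=N\varepsilon$, the middle condition in (5.3), with $\eta=1/2$, can always be met by changing $1/\kappa$ by a bounded amount. When $\kappa\to0$, this does not affect the limit of $\kappa|\ln\varepsilon|$. Thus Theorem 4.1 is false for every $c_*>2\pi^2/\lambda$. For the value $\theta_0=3$ used in [11], this number is about $9.2$.

### 5.1. A lower bound for the pinning force

For sequences, write $\Delta_\kappa u_j=\kappa^{-2}(u_{j+1}-2u_j+u_{j-1})$.

**Proposition 5.1.** *For each $\eta>0$ there are $\kappa_0,c>0$ with the following property. Suppose that $\kappa\le\kappa_0$, $|\sin(2\pi x_0/\kappa)|\ge\eta$, and that $b\in\mathbb R$ satisfies*

$$|b|\le c\,\kappa\,e^{-2\pi^2/(\lambda\kappa)}.$$

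*Then the equation*

$$-\Delta_\kappa u_j+W'(u_j)=b,\qquad j\in\mathbb Z,\tag{5.4}$$

*has a real solution with $\sup_j|u_j-q(\kappa j)|\le C\kappa$.*

*Proof.* Let $K\ge2$ be large, and let $\kappa$ be small depending on $K$. Put $\nu=\kappa e^{-2\pi K}$. For a complex parameter $a$ with $|\operatorname{Im}a|\le Y-K\kappa$, set

$$z_j=a+\kappa j,\qquad\xi_j=\operatorname{Re}z_j,\qquad p_j=q'(z_j),\qquad\delta_j=\delta(z_j)\ge K\kappa .$$

The constants $C$ below are independent of $K$, $\kappa$ and $a$.

We look for a number $b$ and a solution $u_j=q(z_j)+\zeta_j$ with $\sum\zeta_jp_j=0$. Equation (5.4) becomes

$$\mathcal L\zeta=b-R-V\zeta-\mathcal N(\zeta),\qquad\mathcal L\zeta:=-\Delta_\kappa\zeta+\frac{\Delta_\kappa p}p\,\zeta,\tag{5.5}$$

where, with $q$ evaluated at $z_j$,

$$R=q''-\Delta_\kappa q,\qquad V=\frac{q'''-\Delta_\kappa p}p,\qquad\mathcal N(\zeta)=W'(q+\zeta)-W'(q)-W''(q)\zeta .$$

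The logarithms in $\mathcal N$ are continued from $q(z_j)$. By (5.1), this is possible when $|\zeta_j|\le c\delta_j$. In that range,

$$|V_j|\le C\kappa^2\delta_j^{-3},\qquad|\partial_{\zeta_j}\mathcal N_j|\le C\delta_j^{-2}|\zeta_j| .\tag{5.6}$$

Let $\|f\|_*$ be the supremum of $\kappa\sum_{\xi_j\in I}|f_j|$ over intervals $I$ of unit length. Then

$$\|\delta^{-1}\|_*\le C|\ln\kappa|,\qquad\|\delta^{-n}\|_*\le C(K\kappa)^{1-n}\quad(n=2,3).\tag{5.7}$$

*Step 1: the linear problem.* By Lemma 5.1 and Cauchy's theorem, $\kappa\sum p_j\to2m$ and $\kappa\sum p_j^2\to\sigma$ as $\kappa\to0$, uniformly in $a$. Since $\mathcal Lp=0$, the problem $\mathcal L\zeta=b-f$, $\sum\zeta_jp_j=0$, is solved for bounded $f$ by

$$b[f]=\frac{\sum f_jp_j}{\sum p_j},\qquad S_j=\kappa\sum_{i\le j}(f_i-b[f])p_i,\qquad\frac{\zeta_{j+1}}{p_{j+1}}-\frac{\zeta_j}{p_j}=\frac{\kappa S_j}{p_jp_{j+1}} .\tag{5.8}$$

The normalization fixes the free multiple of $p$. We denote this solution by $\zeta[f]$.

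Suppose that the sums $\kappa\sum_{i\le j}f_ip_i$ for $\xi_j\le1$, and $\kappa\sum_{i>j}f_ip_i$ for $\xi_j\ge-1$, are bounded in modulus by

$$e^{-\lambda|\xi_j|}(A+A'/\delta_j).\tag{5.9}$$

At an index with $|\xi_j|\le\kappa$ we have $\delta_j\ge c$, because $x_0>0$. Hence $|b[f]|\le C(A+A')$. Since also $S_j=-\kappa\sum_{i>j}(f_i-b[f])p_i$, the numbers $S_j$ are bounded by a constant times (5.9). Sum the last relation in (5.8) outward from this index, and then normalize. By (5.1) and (5.7),

$$\|\zeta[f]\|_\infty+|b[f]|\le C(A+A'|\ln\kappa|).\tag{5.10}$$

We may always take $A=C\|f\|_*$ and $A'=0$.

*Step 2: the residual.* By conjugation, we may assume $\operatorname{Im}a\ge0$. Taylor's formula gives

$$R_j=-\kappa^2\int_{-1}^1\frac{(1-|t|)^3}6\,q^{(4)}(z_j+\kappa t)\,dt .$$

By (5.1), (5.2) and (5.7),

$$R_jp_j=p_*\big(M(z_j-z_+)-M(z_j-z_-)\big)+\epsilon_j,\qquad\kappa\sum_j|\epsilon_j|\le C\kappa^2\ln^2\kappa,\tag{5.11}$$

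where

$$M(z)=\kappa^2\int_{-1}^1\frac{(1-|t|)^3}{6(z+\kappa t)^2}\,dt .$$

For $\operatorname{Im}z<0$ and integers $n\ge1$, we have

$$\sum_{j\in\mathbb Z}\frac1{(z+j)^2}=-4\pi^2\sum_{n\ge1}ne^{-2\pi inz},\qquad\int_{-1}^1\frac{(1-|t|)^3}6e^{-2\pi int}dt=\frac1{4\pi^2n^2}.$$

These identities give

$$\kappa\sum_{j\in\mathbb Z}M(z_j-z_\pm)=\kappa\ln\big(1-e^{-2\pi i(a-z_\pm)/\kappa}\big)=O(\nu).\tag{5.12}$$

Split this sum at an index $j$. One of the two parts stays on one side of $\operatorname{Re}z_\pm$. That part is $O(\kappa^2/\delta_j)$, because $|M(z)|\le C\kappa^2|z|^{-2}$ for $|z|\ge2\kappa$. By (5.12), both parts are $O(\nu+\kappa^2/\delta_j)$.

We use this bound for $|\xi_j|\le x_0+2$. For larger $|\xi_j|$ we use $|R_jp_j|\le C\kappa^2e^{-2\lambda|\xi_j|}$. Thus $f=R$ satisfies (5.9) with $A=C\nu$ and $A'=C\kappa^2$, once $\kappa$ is small depending on $K$. Therefore

$$\|\zeta[R]\|_\infty\le C_1\nu,\qquad b[R]=\frac{p_*\kappa}{2m}\ln\frac{1-e^{-2\pi i(a-z_+)/\kappa}}{1-e^{-2\pi i(a-z_-)/\kappa}}+o(\kappa),\tag{5.13}$$

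where $C_1$ is independent of $K$, and $o(\kappa)$ refers to $\kappa\to0$ with $K$ fixed.

*Step 3: the nonlinear problem.* Consider the ball $\|\zeta\|_\infty\le2C_1\nu$. By (5.6) and (5.7), the map $\zeta\mapsto V\zeta+\mathcal N(\zeta)$ is Lipschitz from this ball into the norm $\|\cdot\|_*$, with constant

$$C\Big(K^{-2}+\frac{\nu}{K\kappa}\Big)\le CK^{-2}.$$

For large $K$, (5.10) shows that $\zeta\mapsto\zeta[R+V\zeta+\mathcal N(\zeta)]$ is a contraction of the ball. Its fixed point solves (5.5) with

$$b(a)=b[R]+O(K^{-2}\nu).\tag{5.14}$$

The iterates starting from zero are holomorphic in $a$ and converge uniformly. Hence $b$ is holomorphic in the strip and continuous on its closure.

Replacing $a$ by $a+\kappa$ only shifts the index, so $b$ is $\kappa$-periodic. For real $a$ all quantities are real. The symmetry $u_j\mapsto-u_{-j}$ gives $b(-a)=-b(a)$.

*Step 4: the first Fourier coefficient.* By periodicity, we may move the path of integration to $\operatorname{Im}a=Y-K\kappa$. On this line, $|e^{2\pi ia/\kappa}|\,\nu=\kappa e^{-2\pi Y/\kappa}$. Thus (5.13) and (5.14) give, for small $\kappa$,

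$$\frac1\kappa\int_0^\kappa b(a)e^{2\pi ia/\kappa}\,da=\kappa\,e^{-2\pi Y/\kappa}\Big(-\frac{ip_*}m\sin\frac{2\pi x_0}\kappa+O(K^{-2})\Big).$$

Choose $K$ large in terms of $\eta$. Then $\max_{\mathbb R}|b|\ge c\kappa e^{-2\pi Y/\kappa}$. Being real, odd, periodic and continuous, $b$ takes on $[0,\kappa]$ every value of modulus at most this bound. For such $a$, we have $|u_j-q(\kappa j)|\le C\kappa$. ∎

### 5.2. Proof of Theorem 5.1

*The barrier.* By (5.3), there is $\alpha\in(0,1/2)$ such that $b=\varepsilon^{1-\alpha}$ is admissible in Proposition 5.1 for small $\varepsilon$. Let $u$ be the corresponding solution. Let $m_\pm$ be the zeros of $W'-b$ near $\pm m$. They exceed $\pm m$ by an amount comparable to $b$.

Decrease $\kappa_0$ if necessary. When $\pm\kappa j$ exceeds a fixed constant, $v=u-m_\pm$ is a bounded solution of $-\Delta_\kappa v+c_jv=0$ with $c_j\ge\lambda^2/2$. The maximum principle gives

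$$|u_j-m_\pm|\le Ce^{-c\kappa|j|}\qquad\text{for }\pm j\ge0 .\tag{5.15}$$

Moreover $u>-m$. Otherwise $u$ would attain a minimum $u_j\le-m$, and there $0\ge W'(u_j)=b+\Delta_\kappa u_j>0$.

For each face $F$ of $Q$, let $\rho_F$ be the signed distance to the plane of $F$, positive on the side of $Q$. On the grid of $\Omega$, put $u_F(x)=u_{\lfloor\rho_F(x)/h\rfloor}$, and extend evenly. By (5.15), the reflection changes (5.4) only by $O(\kappa^{-2}e^{-c/\varepsilon})=o(b)$, at the boundary cells. Therefore

$$-\varepsilon^2\Delta_hu_F+W'(u_F)>b/2\tag{5.16}$$

at every grid point. Let $B=\min_Fu_F$ and $\rho=\min_F\rho_F$. Then $-m<B<1$, and (5.15) gives

$$m\le B\le m+Cb\quad\text{if }\rho\ge\sqrt\varepsilon,\qquad B\le-m+Cb\quad\text{if }\rho\le-\sqrt\varepsilon .\tag{5.17}$$

*The steady state.* Put $w_0=b/(2\varepsilon)=\frac12\varepsilon^{-\alpha}$. Let $\phi_\varepsilon$ minimize

$$J(\phi)=E_h(\phi)+w_0\langle B-\phi,1\rangle$$

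over the grid functions on $\Omega$ with $-1\le\phi\le B$.

The minimizer does not take the value $-1$, because $W'(u)\to-\infty$ as $u\to-1$. Suppose that it touches $B$ at a point. Then it touches some $u_F$ from below there. By (5.16), $-\varepsilon^2\Delta_h\phi_\varepsilon+W'(\phi_\varepsilon)>b/2$ at that point. Lowering this one value would decrease $J$, which is impossible.

Both constraints are therefore inactive. Hence $\phi_\varepsilon$ is a local minimizer of $J$, and so of $E_h$ at fixed mass. It satisfies $-\varepsilon^2\Delta_h\phi_\varepsilon+W'(\phi_\varepsilon)=b/2$. With $\mu=b/2$ and $\mathbf u=0$, it is a steady state of (3.1) for every $s$.

*The limit.* Let $\tilde q(y)$ equal $q(y)$ for $|y|\le\varepsilon^{-1/2}-1$, equal $\pm m$ for $\pm y\ge\varepsilon^{-1/2}$, and be linear on the two remaining intervals. Put $\psi=\tilde q((\rho-2\sqrt\varepsilon)/\varepsilon)$. By (5.17),

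$$\psi\le B,\qquad w_0\|B-\psi\|_1\le C\varepsilon^{1/2-\alpha}\to0 .$$

Outside a $C\sqrt\varepsilon$-neighborhood of the edges of $Q$ (its corners if $d=2$), the function $\psi$ depends locally on one coordinate. There its energy per unit area is, up to $o(1)$, a discretization with step $\kappa$ of $\int(\frac12q'^2+W(q))\,dy=\sigma$. The excluded neighborhood contributes $O(\sqrt\varepsilon)$. Thus $E_h(\psi)$ is bounded, and it tends to $\mathcal P(\phi_Q)$ if $\kappa\to0$. By minimality,

$$E_h(\phi_\varepsilon)+w_0\|B-\phi_\varepsilon\|_1\le E_h(\psi)+o(1).$$

Since $w_0\to\infty$ and $B\to\phi_Q$, we get $\phi_\varepsilon\to\phi_Q$ in $L^1$, and hence in $L^2$. If $\kappa\to0$, Lemma 3.2 gives $E_h(\phi_\varepsilon)\to\mathcal P(\phi_Q)$.

*The box is not a solution.* Suppose that a varifold solution with initial energy $\mathcal P(\phi_Q)$ has $\phi(t)=\phi_Q$ on $[0,T]$. Since $e_t(\mathbb T)\ge\mathcal P(\phi_Q)$, inequality (4.2) forces $e_t=\frac\sigma{2m}|\nabla\phi_Q|$ and $\nabla w=0$ for almost every $t<T$. By Lemma 4.1, identity (4.3) holds with $w$ constant in space.

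Fields supported near an interior point of a face give $w=0$. A field supported in $\Omega$ and equal to $x$ near $\overline Q$ then gives $(d-1)\sigma\mathcal H^{d-1}(\partial Q)=0$. This is a contradiction. ∎

### 5.3. The time step

Convex splitting is known to delay the dynamics [17]. The following estimate shows that the scale of $s$ in (4.4) cannot be enlarged.

**Proposition 5.2.** *Let $\varepsilon\to0$, $s/\varepsilon\to\infty$ and $E_h(\phi^0)\le C$, with $h$ arbitrary. Then $\max_{n\tau\le T}\|\phi^n-\phi^0\|_1\to0$ for every $T$.*

*Proof.* By (3.3), $\sum_k\|\phi^{k+1}-\phi^k\|_2^2\le C\varepsilon$ and $\langle W(\phi^k),1\rangle\le C\varepsilon$. The first inequality in (3.4) and the Cauchy–Schwarz inequality give

$$\|G(\phi^n)-G(\phi^0)\|_1\le C\varepsilon\sqrt n+C\varepsilon\le C\sqrt{T\varepsilon/s}+C\varepsilon .$$

The second inequality in (3.4) completes the proof. ∎

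## 6. Conclusions

For the scheme (3.1) to reproduce the sharp interface motion for general data, a number of grid points per interface width proportional to $|\ln\varepsilon|$ is sufficient, and this order cannot be lowered. The condition $h/\varepsilon\to0$, which suffices for convergence of the energy, does not suffice for the dynamics. The critical scale of the time step is $s\sim\varepsilon$.

Three points remain open. The best constant in (4.4) lies in $[c_*,2\pi^2/\lambda]$, but we have not determined it. Theorem 5.1 does not cover ratios $\kappa$ for which $\sin(2\pi x_0/\kappa)\to0$. Finally, as in Chen's theorem for the continuous equation, the convergence in Theorem 4.1 is along subsequences, and we do not prove that the limit is unique.

## Appendix A. Proof of Lemma 5.1

Comparing power series shows that

$$(1+u)\ln(1+u)+(1-u)\ln(1-u)=2\int_0^1\frac{(1-t)u^2}{1-t^2u^2}\,dt .$$

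As a function of $u^2$, the potential $W$ vanishes to second order at $m^2$. Subtracting the Taylor polynomial of degree one at that point gives

$$2W(u)=(m^2-u^2)^2\,\Sigma(u),\qquad\Sigma(u)=4\int_0^1\frac{t^2(1-t)\,dt}{(1-t^2m^2)^2(1-t^2u^2)} .$$

Let $\mathcal Q$ be the open first quadrant. We have $\operatorname{Im}\Sigma>0$ in $\mathcal Q$, and $\Sigma>0$ on $[0,1]$ and on the imaginary axis. For $u>1$, the boundary value from above satisfies $\operatorname{Im}W(u)=\pi(u-1)>0$. Thus $\Sigma$ is continuous and nonzero on $\overline{\mathcal Q}$, with argument in $[0,\pi)$. Define

$$Z(u)=\int_0^u\frac{dv}{(m^2-v^2)\sqrt{\Sigma(v)}},\qquad u\in\overline{\mathcal Q}\setminus\{m\}.$$

On $[0,m)$ this is the inverse of $q$.

The substitution $u=m\tanh\zeta$ maps the convex half-strip $\{\operatorname{Re}\zeta>0,\ 0<\operatorname{Im}\zeta<\pi/2\}$ onto $\mathcal Q$. The corner $i\pi/2$ corresponds to $u=\infty$. The derivative $dZ/d\zeta=1/(m\sqrt\Sigma)$ has positive real part on the closed half-strip without this corner. Integrating along segments, we see that $Z$ is injective on $\overline{\mathcal Q}\setminus\{m\}$ and that $\operatorname{Re}Z\ge0$. The map $Z$ is also proper, because

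$$Z(u)=-\lambda^{-1}\ln(m-u)+O(1)\quad(u\to m),\qquad Z(u)\sim\frac i{\sqrt{\theta_0}}\ln u\quad(u\to\infty).\tag{A.1}$$

We next follow the boundary of $\mathcal Q$.

* The interval $[0,m)$ is mapped onto $[0,\infty)$, and the positive imaginary axis onto itself.
* Passing above the simple pole of $Z'$ at $m$ adds $iY$. On $(m,1]$ we have $Z'<0$, so this interval is mapped onto $[x_0,\infty)+iY$, where $x_0:=\operatorname{Re}Z(1)$.
* On $(1,\infty)$ we have $\operatorname{Re}Z'<0<\operatorname{Im}Z'$. Hence $\operatorname{Im}Z>Y$ there. Since $\operatorname{Re}Z\ge0$, it also follows that $x_0>0$.

The image of the boundary therefore avoids $\mathcal B=\{\operatorname{Re}z>0,\ 0<\operatorname{Im}z<Y\}$. By properness, $Z(\mathcal Q)\cap\mathcal B$ is open and closed in $\mathcal B$. It contains points near $0$, so it equals $\mathcal B$.

Consequently $q=Z^{-1}$ is holomorphic in $\mathcal B$, and bounded and continuous on $\overline{\mathcal B}$. It takes the value $1$ only at $z_+$. We extend it to the whole strip by $q(\bar z)=\overline{q(z)}$ and $q(-z)=-q(z)$.

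The derivative $q'=(m^2-q^2)\sqrt{\Sigma(q)}$ is continuous and nonzero on the closed strip, with $q'(z_\pm)=-p_*$. Together with (A.1), this gives the first two relations in (5.1). Hence $q''=W'(q)=O(\ln(2/\delta))$. Near $z_\pm$ we deduce that

$$q'=-p_*+O\Big(\delta\ln\frac2\delta\Big),\qquad q\mp1=-p_*(z-z_\pm)\Big(1+O\Big(\delta\ln\frac2\delta\Big)\Big).$$

The remaining claims follow by inserting these estimates into

$$q'''=W''(q)q',\qquad q^{(4)}=W'''(q)q'^2+W''(q)q'',$$

$$q^{(5)}=W^{(4)}(q)q'^3+3W'''(q)q'q''+W''(q)q''',$$

and using $W'''(u)=(1-u)^{-2}-(1+u)^{-2}$. ∎
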